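\documentclass{amsart}

\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\NS}{\mathrm{NS}}

\title[A fundamental polygon for Fano varieties of lines]{A fundamental polygon for the Fano variety of lines on a cubic fourfold with two cubic scrolls}
\author{Claude}
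\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke, Frei, Marquand and Qin classified the birational hyperk\"ahler models of the Fano variety of lines on a very general cubic fourfold with a syzygetic or non-syzygetic pair of cubic scrolls. We give a short proof of their classification which treats both cases at once and uses neither computer algebra nor Gushel--Mukai fourfolds. The models are read off from one hyperbolic polygon, and the double EPW sextics among them are recognized by comparing two Hilbert functions. The proof also gives defining relations for the birational automorphism group in both cases.
\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth complex cubic fourfold $X$ are parametrized by a hyperk\"ahler fourfold $F$ \cite{BD}. Special surfaces in $X$ give divisor classes on $F$, and these can produce flops and birational automorphisms. Hassett and Tschinkel \cite{HT10} showed that both occur when $X$ contains a cubic scroll.

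Brooke, Frei, Marquand and Qin \cite{BFMQ} considered cubics with two cubic scrolls $T_1,T_2$ spanning different hyperplanes. The pair is called \textbf{syzygetic} if $[T_1]\cdot[T_2]=3$, and \textbf{non-syzygetic} if $[T_1]\cdot[T_2]$ is $1$ or $5$. We give a new proof of their main results, which are as follows.

\begin{theorem}\label{thm:syz}
If $X$ is very general among cubic fourfolds with a syzygetic pair of cubic scrolls, then up to isomorphism $F$ has exactly \textbf{five} birational hyperk\"ahler models:
\begin{itemize}
\item $F$, and
\item four double EPW sextics, each the Mukai flop of $F$ along a plane.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:nonsyz}
If $X$ is very general among cubic fourfolds with a non-syzygetic pair of cubic scrolls, then up to isomorphism $F$ has exactly \textbf{eight} birational hyperk\"ahler models:
\begin{itemize}
\item $F$,
\item six double EPW sextics, each the Mukai flop of $F$ along a plane, and
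\item the Mukai flop of $F$ along two disjoint planes, which is the Fano variety of lines on a second smooth cubic fourfold with a non-syzygetic pair of cubic scrolls.
\end{itemize}
\end{theorem}

\begin{corollary}
A smooth cubic fourfold is not always determined by the birational class of its Fano variety of lines.
\end{corollary}

The same argument describes the birational automorphisms of $F$.

\begin{theorem}\label{thm:bir}
In both cases $\Bir(F)$ is infinite, and the covering involutions of the double EPW sextics above generate it. In terms of these generators, suitably numbered:
\begin{enumerate}
\item in the syzygetic case, $\Bir(F)=\langle \iota_1,\dots,\iota_4\mid \iota_k^2=1\rangle$;
\item in the non-syzygetic case, $\Bir(F)=\langle \iota_1,\dots,\iota_6\mid \iota_k^2=1,\ \iota_1\iota_2\cdots\iota_6=1\rangle$.
\end{enumerate}
\end{theorem}

The generators and the first presentation are \cite[Theorem 1.4]{BFMQ}. The relation of length six was also observed there, but the problem of finding all relations was left open.

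The proof in \cite{BFMQ} handles the two cases separately. It finds the isometry group of $\NS(F)$ by computer, determines the nef cones of the models one at a time, and excludes isomorphisms by testing isometries on the discriminant group. It also uses the lines on certain cubic surfaces, whose smoothness is checked on computer examples, and it reaches double EPW sextics through conics on Gushel--Mukai fourfolds. The sequel \cite{BFM} builds on this classification. B\"ohning, von Bothmer and Marquand \cite{BGM} construct the second cubic and the EPW sextics explicitly in the non-syzygetic case. We know of no other proof of the classification itself.

Two observations replace these steps. First, the covering involutions act on the hyperbolic plane of $\NS(F)$ as half-turns about points on the sides of a regular polygon with four or six sides. Poincar\'e's theorem and a congruence modulo $3$ show that this polygon is a fundamental domain for $\Bir(F)$. The models, the fact that they are distinct, and the presentation of $\Bir(F)$ can then all be read from Figure~\ref{fig}. Second, a fourfold of K3$^{[2]}$-type with a polarization of square $2$ is a double EPW sextic as soon as six sections of the polarization define a rational map of degree at most two onto its image. The determinantal equations of a scroll provide such sections.

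Several of the ideas have precedents. Amerik and Verbitsky \cite{AV} view birational models as pieces of a hyperbolic orbifold, and explicit fundamental domains are a standard way to compute birational automorphism groups (see for example \cite{CO}). The determinantal geometry of Section~\ref{sec:one}, including the plane sections made of three lines, comes from \cite{HT10}. Its relation with EPW sextics was found in \cite{BFMQ} and put in coordinates in \cite{BGM}, so we claim no novelty for the map \eqref{eq:map}, only for the way it is used. Lemma~\ref{lem:recognize} combines a degree bound in the style of \cite{OG08} with a deformation argument of the kind used in \cite{FMOS2}. No result of \cite{BFMQ}, \cite{BFM} or \cite{BGM} is assumed.

\subsection*{Outline}
Section~\ref{sec:prelim} states the general theorems that we use. Section~\ref{sec:one} obtains a double EPW sextic from one scroll. Section~\ref{sec:pair} constructs the polygon, counts the models in both cases, and proves Theorems~\ref{thm:syz} and~\ref{thm:bir}. Section~\ref{sec:nonsyz} identifies the eighth model, which finishes Theorem~\ref{thm:nonsyz}.

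\section{Preliminaries}\label{sec:prelim}

We work over $\bC$. A \emph{cubic scroll} is a smooth irreducible surface of degree three spanning a $\bP^4$. We write $q$ for the Beauville--Bogomolov--Fujiki form of a fourfold of K3$^{[2]}$-type, and put $q(x)=q(x,x)$. This form has discriminant $2$, and we use it to regard curve classes as rational divisor classes.

\subsection{Cubic fourfolds and their Fano varieties of lines}\label{subsec:cubics}

Let $X$ be a smooth cubic fourfold, $\eta$ the square of its hyperplane class, and $A(X)$ the lattice of Hodge classes in $H^4(X,\bZ)$. We recall three facts from \cite{Ha}. A primitive rank two sublattice of $A(X)$ containing $\eta$ has discriminant $0$ or $2$ modulo $6$. The cubics having such a sublattice of discriminant $12$ form an irreducible divisor $\calC_{12}$, whose general member contains a cubic scroll. Any cubic scroll $T\subset X$ has $[T]\cdot\eta=3$ and $[T]^2=7$.

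Let $\pi\colon\calL\to F$ be the universal line and $e\colon\calL\to X$ the evaluation map. By \cite{BD},
\[
\alpha=\pi_*e^*\colon H^4(X,\bZ)\to H^2(F,\bZ)
\]
is an isomorphism of Hodge structures, up to Tate twist. It sends $\eta$ to the Pl\"ucker class $g$, which has square $6$ and divisibility $2$. It identifies $\eta^\perp$ with $g^\perp$, changing the sign of the form.

The first statement below is \cite[Proposition 4]{Ch}. The second is the description of the image of the period map by Laza \cite{La} and Looijenga \cite{Lo}, combined with the polarized Torelli theorem (see \cite[Section 3]{DM}).

\begin{theorem}\label{thm:cubics}
\leavevmode
\begin{enumerate}
\item Every automorphism of $F$ fixing $g$ comes from an automorphism of $X$.
\item Let $Z$ be of K3$^{[2]}$-type, with an ample class $g'$ of square $6$ and divisibility $2$. If $g'^\perp\subset\NS(Z)$ has no class of square $-2$ or $-6$, then $(Z,g')$ is the Pl\"ucker-polarized Fano variety of lines on a smooth cubic fourfold.
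\end{enumerate}
\end{theorem}

\subsection{Birational geometry of hyperk\"ahler fourfolds}\label{subsec:HK}

A \emph{wall} in the positive cone of $\NS(F)\otimes\bR$ is a hyperplane $\rho^\perp$, where $\rho\in\NS(F)$ has square $-2$, or has square $-10$ and divisibility $2$. The walls are locally finite. The next theorem is due to Markman, Hassett--Tschinkel, Bayer--Macr\`i, Bayer--Hassett--Tschinkel and Mongardi.

\begin{theorem}[{see \cite[Theorem 5.1 and Remark 5.2]{DM}}]\label{thm:cones}
Remove from the positive cone the walls of the classes of square $-2$. The component containing $g$ is the interior of the movable cone. The other walls cut it into \emph{chambers}, and these are exactly the pullbacks of the ample cones of hyperk\"ahler fourfolds $Z$ under birational maps $F\dashrightarrow Z$.
\end{theorem}

Such birational maps are isomorphisms in codimension one and induce Hodge isometries on $H^2$. One that takes an ample class to an ample class is an isomorphism. Hence \emph{isomorphism classes of birational hyperk\"ahler models of $F$ correspond bijectively to $\Bir(F)$-orbits of chambers}.

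A \emph{plane} in a model $Z$ is a subvariety $P\simeq\bP^2$; it is automatically Lagrangian. By \cite{HT09}, a line in $P$ has class $\rho/2$, where $\rho$ is integral with $q(\rho)=-10$, and $[P]=\frac1{24}(c_2(Z)+3\rho\cup\rho)$. We say that $P$ has \emph{type} $\rho$. Since $c_2(Z)$ has degree $-3$ on any plane, planes of types $\rho$ and $\rho'$ satisfy
\begin{equation}\label{eq:planes}
[P]\cdot[P']=\frac{q(\rho,\rho')^2-4}{32}.
\end{equation}
If $\rho\ne\rho'$, the planes share no curve, so \eqref{eq:planes} is the length of $P\cap P'$.

\begin{lemma}\label{lem:flop}
Suppose the chambers of two models $Z,Z'$ share a facet in the wall $\rho^\perp$, where $\rho$ is positive on the chamber of $Z$. Then $Z$ contains exactly one plane of type $\rho$, and $Z'$ is the Mukai flop of $Z$ along it.
\end{lemma}

\begin{proof}
A rational class in the relative interior of the facet is big and nef on $Z$, and is interior to the movable cone. It therefore defines a small contraction of $Z$, whose flop is $Z'$. By \cite[Theorem 1.1]{WW}, the exceptional locus of a small contraction of a smooth symplectic fourfold is a disjoint union of planes, and the flop is their Mukai flop. Here the contracted planes are exactly those of type $\rho$. Two such planes have intersection number $3$ by \eqref{eq:planes}, so there is only one.
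\end{proof}

\subsection{Double EPW sextics}\label{subsec:EPW}

Consider pairs $(Z,h)$ with $Z$ of K3$^{[2]}$-type and $h$ an ample class of square $2$. Their moduli space is irreducible \cite[Section 3]{DM}. By the Torelli theorem, each pair has a unique involution $\iota$ acting on $H^2(Z,\bZ)$ by
\begin{equation}\label{eq:involution}
x\longmapsto -x+q(x,h)\,h.
\end{equation}
This involution is antisymplectic and deforms with $(Z,h)$; see \cite{FMOS1}. Smooth double EPW sextics give an open subset of the moduli space, and on them $\iota$ is the covering involution over a sextic hypersurface in $\bP^5$ \cite{OG06}. O'Grady also proved the converse.

\begin{theorem}[{\cite[Theorem 1.1(1)]{OG06}}]\label{thm:OG}
If the map defined by $|h|$ is the quotient map $Z\to Z/\iota$ followed by an embedding in $\bP^5$, then $Z\to Z/\iota$ is a double EPW sextic.
\end{theorem}

\subsection{Hyperbolic polygons}

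We use the following case of Poincar\'e's polygon theorem \cite{Ma}, \cite[Section 9.8]{Be}.

\begin{theorem}\label{thm:poincare}
Let $\Pi$ be a closed convex polygon in the hyperbolic plane $\bH$, with finitely many sides, no two of which meet at infinity. Suppose each side $s$ is mapped onto itself by the half-turn $\iota_s$ about a point of $s$. Suppose also that each cycle of vertices identified by these maps has angle sum $2\pi$. Then the group $\Gamma$ generated by the $\iota_s$ is discrete, and the translates of $\Pi$ tile $\bH$. The space $\bH/\Gamma$ is obtained from $\Pi$ by gluing each side $s$ to itself by $\iota_s$. Defining relations for $\Gamma$ are $\iota_s^2=1$ and, for each vertex cycle, that the product of the half-turns along the cycle is $1$.
\end{theorem}

\section{Cubic fourfolds containing a cubic scroll}\label{sec:one}

In this section $X$ is any smooth cubic fourfold such that
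\begin{equation}\label{eq:star}
\text{every surface in $X$ has degree divisible by $3$.}
\end{equation}
In particular, $X$ contains no linear plane. We prove the following.

\begin{theorem}\label{thm:EPW}
Let $T\subset X$ be a cubic scroll, and let $h=2g-\alpha(T)$, a class of square $2$. If $h$ is ample on a birational hyperk\"ahler model $Z$ of $F$, then $(Z,h)$ is a double EPW sextic.
\end{theorem}

We first write down equations and show how to find scrolls in $X$. We then give the criterion for double EPW sextics and apply it.

\subsection{Determinantal hyperplane sections}\label{subsec:det}

Let $T\subset X$ be an integral surface of degree three spanning a hyperplane $H$, and put $Y=X\cap H$. Since $X$ is smooth, $Y$ has finitely many singular points. Choose coordinates $(x,t)\in\bC^5\oplus\bC$ with $H=\{t=0\}$.

As a surface of minimal degree, $T$ is a cubic scroll or a cone over a twisted cubic. In either case its ideal in $H$ is generated by the maximal minors of a $2\times3$ matrix of linear forms. These are the entries of the cross product $v(x)$ of the two rows. The equation of $Y$ lies in this ideal, so we can add a third row to get a matrix $M(x)$ of linear forms with
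\[
Y=\{\det M=0\},\qquad M(x)v(x)=0\ \text{ for } x\in Y.
\]
For $0\neq v\in\bC^3$, the set $L_v=\{x\in H\mid M(x)v=0\}$ is a linear subspace of $Y$ of dimension at least one. By \eqref{eq:star}, \emph{each $L_v$ is a line}.

The specialization step in the next proof follows \cite[Lemma 2.11]{BFMQ}.

\begin{lemma}\label{lem:scrolls}
Every $\tau\in A(X)$ with $\tau\cdot\eta=3$ and $\tau^2=7$ is the class of a cubic scroll. Two scrolls whose classes are linearly independent modulo $\eta$ span different hyperplanes.
\end{lemma}

\begin{proof}
The lattice $\langle\eta,\tau\rangle$ has discriminant $12$, and it is primitive because discriminant $3$ does not occur. A very general deformation of $X$ on which $\tau$ stays Hodge is a very general member of $\calC_{12}$. It contains a scroll, whose class must be $\tau$ or $2\eta-\tau$. The cycle residual to this scroll in the intersection of the cubic with a hyperplane and a quadric has the other class. So $\tau$ is effective on the deformation, and by specialization on $X$. By \eqref{eq:star} it is represented by an integral surface $T$ of degree three. Since $\tau\neq\eta$, this surface spans a hyperplane, and we obtain a matrix $M$ as above.

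For general $G\in\mathrm{GL}_3$, the first two rows of $GM$ define a flat deformation $T_G$ of $T$, again a scroll or a cone. Suppose it is a cone. At its vertex $T_G$ is not a local complete intersection, so both rows vanish there, and the vertex is a singular point of $Y$. As there are finitely many such points, one of them is the vertex for general $G$, and $M$ vanishes at that point. Then $Y$ is a cone over a cubic surface and contains a plane, a contradiction. Thus $T_G$ is a scroll of class $\tau$.

Finally, the lines $L_v$ form a $\bP^1$-bundle over $\bP^2$ which surjects onto $Y$. Hence the classes of surfaces in $Y$ span a subspace of $H^4(X,\bQ)$ of dimension at most two. This subspace contains $\eta$, which gives the last claim.
\end{proof}

\subsection{Connection with double EPW sextics}

\begin{lemma}\label{lem:recognize}
Let $Z$ be of K3$^{[2]}$-type, and let $h$ be an ample class of square $2$. Suppose six sections of $h$ define a rational map $\phi\colon Z\dashrightarrow\bP^5$ which is at most two-to-one on a dense open set. Then $(Z,h)$ is a double EPW sextic.
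\end{lemma}

\begin{proof}
We claim that $\iota$ has a lift to the line bundle $h$ acting trivially on $H^0(Z,h)$, and that the ring of invariants
\[
S=\bigoplus_{k\ge0}H^0(Z,kh)^\iota
\]
has the Hilbert function of a sextic hypersurface in $\bP^5$. This holds for a double EPW sextic. The involution and its two lifts of order two extend to small deformations of $(Z,h)$. By Kodaira vanishing, the dimensions of their eigenspaces on $H^0(Z,kh)$ are locally constant. The claim follows because the moduli space is connected.

Therefore $\phi$ factors through $Z/\iota$, and it maps $Z/\iota$ birationally onto a hypersurface $W$. The square of the symplectic form is $\iota$-invariant, so it descends to a nonzero holomorphic $4$-form on a resolution of $W$. By adjunction, $\deg W\ge6$. The homogeneous coordinate ring of $W$ is thus a graded subring of $S$ which is at least as large as $S$ in every degree, so it equals $S$. Hence the six sections are a basis of $H^0(Z,h)$, and they embed $Z/\iota=\operatorname{Proj}S$ in $\bP^5$. Now apply Theorem~\ref{thm:OG}.
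\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EPW}]
Keep the notation of Section~\ref{subsec:det}. Let $U\subset F$ be the set of lines not contained in $H$. Its complement has dimension at most two. Indeed, this bound holds for the lines in $Y$ through any one of its singular points. For a line $\ell$ in the smooth locus of $Y$, the bundle $N_{\ell/Y}\subset\calO(1)^3$ has rank two and degree zero, so $h^0(N_{\ell/Y})=2$. Consequently $h$ has the same sections on $U$, on $F$ and on $Z$.

Let $p\colon U\to Y$ be the map $\ell\mapsto\ell\cap H$, and let $D$ be the scheme $p^{-1}(T)$. Over $U$, the map $\pi$ identifies $e^{-1}(T)$ with $D$. A general line of $X$ is free and so misses the surface $T$ \cite[II.3.7]{Ko}; thus $\dim D\le3$. On the other hand, $e^{-1}(T)$ is locally defined by two equations in the smooth fivefold $\calL$. So $D$ is Cohen--Macaulay of pure dimension three. It is therefore a divisor on $U$, and its class is $\pi_*e^*[T]=\alpha(T)$.

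A line $\ell\in U$ is spanned by vectors $(p,0)$ and $(y,1)$. Consider the six entries of
\begin{equation}\label{eq:map}
\bigl(v(p),\ M(y)v(p)\bigr)\in\bC^3\oplus\bC^3.
\end{equation}
They do not change when a multiple of $p$ is added to $y$, because $M(p)v(p)=0$. They are quadratic in $p$, while the Pl\"ucker coordinates are linear in $p$. So they are sections of $2g$ over $U$. Their common zero scheme is $D$. Dividing by the equation of $D$ gives six sections of $h$, which define a morphism $\phi\colon U\setminus D\to\bP^5$.

If $\phi(\ell)=[v:w]$, then $v\ne0$ and $\ell$ lies in the linear space
\[
\Lambda=\{(x,t)\mid M(x)v=tw\}\subset\bP^5,
\]
which depends only on $[v:w]$. Since $\Lambda\cap H=L_v$ is a line, $\Lambda$ is a plane. The plane cubic $\Lambda\cap X$ contains $L_v$, so it contains at most two lines from $U$. Thus $\phi$ is at most two-to-one, and Lemma~\ref{lem:recognize} applies.
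\end{proof}

\section{A pair of cubic scrolls}\label{sec:pair}

From now on $X$ contains a syzygetic or non-syzygetic pair $T_1,T_2$ and is \emph{very general} in the sense of \cite{BFMQ}. This means that $\eta,[T_1],[T_2]$ span $A(X)$, that $\Aut(X)$ is trivial, and that $\pm1$ are the only Hodge isometries of the transcendental lattice $\NS(F)^\perp$.

We construct the polygon in Section~\ref{subsec:lattice} and find the walls meeting it in Section~\ref{subsec:walls}. We then determine $\Bir(F)$ in Section~\ref{subsec:bir} and count the models in Section~\ref{subsec:census}.

\subsection{The lattice $\NS(F)$}\label{subsec:lattice}

Put $n=4$ in the syzygetic case and $n=6$ in the non-syzygetic case. Let $\zeta=e^{2\pi i/n}$ and $R=\bZ[\zeta]$, and write $\langle z,z'\rangle=\mathrm{Re}(\bar zz')$. The letter $u$ always denotes one of the $n$ units of $R$.

The classes $[T_j]-\eta$ are orthogonal to $\eta$ and have square $4$. Their product is $0$ if $n=4$ and $\pm2$ if $n=6$. So we may identify $A(X)$ with $\bZ\oplus R$ in such a way that $\eta=(1,0)$ and $(a,c)^2=3a^2+4|c|^2$. In particular \eqref{eq:star} holds. Applying $\alpha$ gives
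\[
\NS(F)=\bZ\oplus R,\qquad g=(1,0),\qquad q\bigl((a,c),(a',c')\bigr)=6aa'-4\langle c,c'\rangle.
\]
The coordinate $z=c/a$ identifies the projectivized positive cone with the disc
\[
\bH=\{z\in\bC\mid |z|^2<3/2\}.
\]
This is the Klein model of the hyperbolic plane, in which geodesics are chords.

The class $h_u=(1,u)$ has square $2$. The isometry $\iota_u(x)=-x+q(x,h_u)h_u$ of $\NS(F)$ acts on $\bH$ as the half-turn about $u$. Let $\Gamma$ be the group generated by the $\iota_u$, and let
\[
\Pi=\{z\in\bH\mid \langle z,u\rangle\le1\text{ for all }u\}.
\]

\begin{lemma}\label{lem:polygon}
Theorem~\ref{thm:poincare} applies to $\Pi$ and the $\iota_u$. In particular, $\Gamma$ has the presentation given in Theorem~\ref{thm:bir}, with $\iota_{\zeta^k}$ as its $k$th generator.
\end{lemma}

\begin{proof}
If $n=4$, the corners $\pm1\pm i$ lie outside the closed disc. So the sides of $\Pi$ are four complete geodesics, which meet neither in $\bH$ nor at infinity.

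If $n=6$, then $\Pi$ is a compact regular hexagon with vertices $\frac23(1+\zeta)u$, of squared modulus $4/3$. By symmetry $u$ is the midpoint of its side, so $\iota_u$ exchanges the ends of that side. The six vertices therefore form one cycle. The side through $u$ is orthogonal to $r_u=(2,3u)$, and $q(r_u,g)>0$. Since $q(r_u)=-12$ and $q(r_u,r_{\zeta u})=6$, each angle has cosine $1/2$. The angle sum is $2\pi$.
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=2.1]
\begin{scope}
\draw[very thin] (0,0) circle (1.2247);
\fill[gray!12] (1,-.5)--(1,.5)--(.5,1)--(-.5,1)--(-1,.5)--(-1,-.5)--(-.5,-1)--(.5,-1)--cycle;
\foreach \k in {0,90,180,270}{
\begin{scope}[rotate=\k]
\draw[thick] (1,-.7071)--(1,.7071);
\draw[red,dashed] (1.183,.317)--(.317,1.183);
\draw[blue] (.75,-.75)--(.75,.75);
\fill (1,0) circle (.025);
\end{scope}}
\node at (0,0) {$F$};
\node[scale=.75] at (.87,.16) {$F_u$};
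\end{scope}
\begin{scope}[shift={(2.8,0)}]
\draw[very thin] (0,0) circle (1.2247);
\fill[gray!12] (30:1.1547)--(90:1.1547)--(150:1.1547)--(210:1.1547)--(270:1.1547)--(330:1.1547)--cycle;
\foreach \k in {0,60,...,300}{
\fill[gray!50,rotate=\k] (.75,.433)--(1,.2887)--(1,.5774)--(.75,.7217)--cycle;}
\foreach \k in {0,60,...,300}{
\begin{scope}[rotate=\k]
\draw[thick] (1,-.5774)--(1,.5774);
\draw[blue] (.75,-.7217)--(.75,.7217);
\fill (1,0) circle (.025);
\end{scope}}
\node at (0,0) {$F$};
\node[scale=.75] at (.87,.13) {$F_u$};
\node[scale=.75] at (.88,.5) {$F'$};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{The movable part $\Omega$ of $\Pi$ (shaded), for $n=4$ and $n=6$. Flopping walls are blue, and walls of classes of square $-2$ are dashed. Each black side is folded at its marked point. On the right, this glues the six dark corners together.}\label{fig}
\end{figure}

\subsection{Walls meeting the polygon}\label{subsec:walls}

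Let $\calM\subset\bH$ be the image of the interior of the movable cone, and let $\calW\subset\bH$ be the union of the walls. Set
\[
\Omega=\bigl\{z\in\Pi\bigm| |\mathrm{Re}\,z|+|\mathrm{Im}\,z|<3/2\bigr\}\ \text{ if }n=4,\qquad \Omega=\Pi\ \text{ if }n=6.
\]
This set is convex, and $|z|^2\le4/3$ on it. (For $n=4$ its closure is the octagon with vertices $(1\pm\frac i2)u$.)

\begin{lemma}\label{lem:walls}
We have $\Pi\cap\calM=\Omega$. The walls meeting $\Omega$ are exactly the $n$ chords $\langle z,u\rangle=3/4$, which are defined by the classes $\rho_u=(1,2u)$.
\end{lemma}

\begin{proof}
Let $\rho=(a,c)$ have square $-2m$, where $m\in\{1,5\}$ and $a\ge0$. Then $2|c|^2=3a^2+m$, so $a$ is odd. The chord $\rho^\perp$ is $\langle z,c\rangle=3a/2$. If it meets $\Omega$, the Cauchy--Schwarz inequality gives $\frac94a^2\le\frac43|c|^2$, that is,
\[
3a^2\le8m.
\]

If $m=1$, this forces $a=1$ and $|c|^2=2$. There is no such $c$ when $n=6$. When $n=4$ we get $c=\pm1\pm i$, and these four chords miss $\Omega$ and cut it out of $\Pi$. Since $\Omega$ is convex and contains $0$, Theorem~\ref{thm:cones} gives $\Pi\cap\calM=\Omega$.

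If $m=5$, then $(a,|c|^2)$ is $(1,4)$ or $(3,16)$, so $\rho$ is $(1,2u)$ or $(3,4u)$. The second class gives the chord $\langle z,u\rangle=9/8$, which misses $\Pi$. The first has divisibility $2$ because $g$ does, so it defines a wall.
\end{proof}

Thus the point $u$ lies in $\calM$ and on no wall, so $h_u$ is ample on a model $F_u$. By Lemma~\ref{lem:scrolls}, the class $(1,-u)\in A(X)$ is represented by a cubic scroll $T$, and $h_u=2g-\alpha(T)$. Theorem~\ref{thm:EPW} and \eqref{eq:involution} now give the following.

\begin{corollary}\label{cor:EPW}
Each $F_u$ is a double EPW sextic, and its covering involution acts on $\NS(F)$ as $\iota_u$. In particular, $\Gamma$ preserves $\calM$ and $\calW$.
\end{corollary}

\subsection{Birational automorphisms of $F$}\label{subsec:bir}

\begin{proposition}\label{prop:bir}
The action on $\NS(F)$ identifies $\Bir(F)$ with $\Gamma$.
\end{proposition}

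\begin{proof}
A birational automorphism fixing $g$ is regular. It is then the identity, by Theorem~\ref{thm:cubics}(1) and the triviality of $\Aut(X)$. In particular the action is faithful.

Let $\varphi\in\Bir(F)$. The translates of $\Pi$ cover $\bH$. So after composing $\varphi$ with covering involutions, we may assume that $\varphi^*g=(a,c)$ lies over $\Pi\cap\calM=\Omega$. Then $a>0$ and
\[
6=6a^2-4|c|^2\ge 6a^2-\tfrac{16}3a^2=\tfrac23a^2.
\]
The first equality shows that $a$ is odd, so $a$ is $1$ or $3$.

Choose the sign so that $\psi=\pm\varphi^*$ is the identity on the transcendental lattice. For $y\in H^2(F,\bZ)$, the class $\psi^{-1}y-y$ is orthogonal to that lattice and so lies in $\NS(F)$. Hence
\[
q(\psi g-g,\,y)=q(g,\,\psi^{-1}y-y)\in6\bZ.
\]
Since $H^2(F,\bZ)$ has discriminant prime to $3$, the class $\psi g-g$ is divisible by $3$. Thus $a\equiv\pm1\pmod3$. It follows that $a=1$ and $c=0$, so $\varphi$ fixes $g$ and is the identity.
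\end{proof}

The product of two distinct half-turns has infinite order. Together with Lemma~\ref{lem:polygon}, Corollary~\ref{cor:EPW} and Proposition~\ref{prop:bir}, this proves Theorem~\ref{thm:bir}.

\subsection{Census of birational models of $F$}\label{subsec:census}

When $n=6$, let $F'$ be the model whose chamber contains the vertex $\frac23(1+\zeta)$ of $\Pi$.

\begin{proposition}\label{prop:census}
Every birational hyperk\"ahler model of $F$ is isomorphic to exactly one of the following: $F$, the $n$ models $F_u$, and, if $n=6$, the model $F'$.
\end{proposition}

\begin{proof}
By Section~\ref{subsec:HK} and Proposition~\ref{prop:bir}, the isomorphism classes correspond to the connected components of $(\calM\setminus\calW)/\Gamma$. By Lemmas~\ref{lem:polygon} and~\ref{lem:walls}, this space is obtained from $\Omega\setminus\calW$ by folding the sides of $\Pi$; see Figure~\ref{fig}.

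A component of $\Omega\setminus\calW$ is determined by the set of units $u$ for which $\langle z,u\rangle>3/4$ on it. This set cannot contain two opposite units. If $n=4$, it cannot contain two adjacent units, by the definition of $\Omega$. If $n=6$, it cannot contain both $\zeta^{-1}u$ and $\zeta u$, because their sum is $u$. So the components are a central piece containing $0$, a piece containing each $u$, and, if $n=6$, a corner piece containing each vertex.

If $n=4$, no wall meets a side of $\Pi$ inside $\Omega$, so folding glues no two distinct pieces. If $n=6$, the walls cut each side into three intervals. The half-turn preserves the middle interval and exchanges the outer two. So folding joins the six corner pieces into one component and glues no other distinct pieces.
\end{proof}

The chambers of $F$ and $F_u$ share a facet in $\rho_u^\perp$. By Lemma~\ref{lem:flop}, $F$ contains a unique plane $P_u$ of type $\rho_u$, and $F_u$ is the Mukai flop of $F$ along $P_u$. With Corollary~\ref{cor:EPW} and Proposition~\ref{prop:census}, this proves Theorem~\ref{thm:syz}. It also proves Theorem~\ref{thm:nonsyz}, except for the description of $F'$.

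\section{A non-syzygetic pair of cubic scrolls}\label{sec:nonsyz}

Assume now that $n=6$. We describe $F'$ in Section~\ref{subsec:eighth} and list the planes of $F$ in Section~\ref{subsec:planes}.

\subsection{The eighth model}\label{subsec:eighth}

\begin{proposition}
The planes $P_1$ and $P_\zeta$ are disjoint, and $F'$ is the Mukai flop of $F$ along their union. Moreover, $F'$ is the Fano variety of lines on a smooth cubic fourfold $X'\not\simeq X$ which has a non-syzygetic pair of cubic scrolls.
\end{proposition}

\begin{proof}
Since $q(\rho_1,\rho_\zeta)=-2$, the planes are disjoint by \eqref{eq:planes}. So $P_\zeta$ remains a plane of type $\rho_\zeta$ in $F_1$. The chambers of $F_1$ and $F'$ share a facet in $\rho_\zeta^\perp$, and Lemma~\ref{lem:flop} shows that $F'$ is the flop of $F_1$ along this plane.

The class $s=(1,1+\zeta)$ has square $-6$, and it pairs to $\pm6$ with each of the basis vectors $(1,0)$, $(0,1)$, $(0,\zeta)$. So the reflection $x\mapsto x+\frac13q(x,s)s$ is an isometry of $\NS(F)$. It sends $g$ to
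\[
g'=g+2s=(3,\,2+2\zeta),
\]
which is ample on $F'$ and has square $6$ and divisibility $2$. All squares in $g'^\perp\simeq g^\perp\subset\NS(F)$ are divisible by $4$. By Theorem~\ref{thm:cubics}(2), $(F',g')$ is the Fano variety of lines on a smooth cubic fourfold $X'$. We have $X'\not\simeq X$ because $F'\not\simeq F$.

Through the Abel--Jacobi maps, the reflection gives an isometry $A(X)\simeq A(X')$ matching the squares of the hyperplane classes. So $X'$ satisfies \eqref{eq:star}. By Lemma~\ref{lem:scrolls}, the images of $[T_1]$ and $[T_2]$ are represented by cubic scrolls spanning different hyperplanes, and these form a non-syzygetic pair.
\end{proof}

This completes the proof of Theorem~\ref{thm:nonsyz}.

\subsection{Lagrangian planes in $F$}\label{subsec:planes}

The version of Theorem~\ref{thm:nonsyz} stated in \cite[Theorem 5.1]{BFMQ} adds that the six flops account for all Lagrangian planes of $F$. Nothing above depends on this, but we prove it too.

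\begin{proposition}
The six planes $P_u$ are the only planes in $F$.
\end{proposition}

\begin{proof}
Let $P$ be a plane of type $(a,c)$. Then $2|c|^2=3a^2+5$, and $a$ is odd and positive. If $a=1$, the type is some $\rho_u$ and $P=P_u$. Suppose $a\ge3$. Choose $u$ making an angle of at most $\pi/6$ with $c$, and put $b=\langle c,u\rangle$. Then $3a/\sqrt8<b<2a$. By \eqref{eq:planes}, the scheme $P\cap P_u$ has length $N=\bigl((3a-4b)^2-1\bigr)/8$.

The class $(4,3u)$ is nef on $F_u$, and hence so is $\delta=\iota_u(4,3u)=(8,9u)$. On $F$, the class $\delta$ has degree $-12$ on a line in $P_u$ and degree $6(4a-3b)$ on a line in $P$. Let $E$ be the exceptional divisor of the blowup of $F$ along $P_u$. The pullback of $\delta$ from $F_u$ to this blowup is $\delta-12E$, which is therefore nef. Its self-intersection on the strict transform of $P$ is
\[
36(4a-3b)^2-144N=18\,(23a^2-24ab+2b^2+1).
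\]
The expression in parentheses decreases in $b$ for $b<6a$. It is thus less than
\[
\bigl(\tfrac{101}4-18\sqrt2\bigr)a^2+1<1-\tfrac15a^2<0,
\]
which contradicts nefness.
\end{proof}

\begin{thebibliography}{FMOS2}

\bibitem[AV]{AV} E. Amerik and M. Verbitsky, \emph{Hyperbolic geometry of the ample cone of a hyperk\"ahler manifold}, Res. Math. Sci. \textbf{3} (2016); arXiv:1511.02403.

\bibitem[Be]{Be} A. F. Beardon, \emph{The geometry of discrete groups}, Graduate Texts in Mathematics 91, Springer, 1983.

\bibitem[BD]{BD} A. Beauville and R. Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension 4}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 703--706.

\bibitem[BGM]{BGM} C. B\"ohning, H.-C. Graf von Bothmer and L. Marquand, \emph{Fourier--Mukai partners of non-syzygetic cubic fourfolds and Gale duality}, arXiv:2505.10627.

\bibitem[BFM]{BFM} C. Brooke, S. Frei and L. Marquand, \emph{Cubic fourfolds with birational Fano varieties of lines}, arXiv:2410.22259.

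\bibitem[BFMQ]{BFMQ} C. Brooke, S. Frei, L. Marquand and X. Qin, \emph{Birational geometry of Fano varieties of lines on cubic fourfolds containing pairs of cubic scrolls}, arXiv:2407.18904.

\bibitem[CO]{CO} S. Cantat and K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. \textbf{137} (2015), 1013--1044.

\bibitem[Ch]{Ch} F. Charles, \emph{A remark on the Torelli theorem for cubic fourfolds}, arXiv:1209.4509.

\bibitem[DM]{DM} O. Debarre and E. Macr\`i, \emph{On the period map for polarized hyperk\"ahler fourfolds}, Int. Math. Res. Not. (2019), 6887--6923.

\bibitem[FMOS1]{FMOS1} L. Flapan, E. Macr\`i, K. G. O'Grady and G. Sacc\`a, \emph{The geometry of antisymplectic involutions, I}, Math. Z. \textbf{300} (2022), 3457--3495.

\bibitem[FMOS2]{FMOS2} L. Flapan, E. Macr\`i, K. G. O'Grady and G. Sacc\`a, \emph{The geometry of antisymplectic involutions, II}, arXiv:2309.02238.

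\bibitem[Ha]{Ha} B. Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[HT09]{HT09} B. Hassett and Y. Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{19} (2009), 1065--1080.

\bibitem[HT10]{HT10} B. Hassett and Y. Tschinkel, \emph{Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst. Math. Jussieu \textbf{9} (2010), 125--153.

\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[La]{La} R. Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. \textbf{172} (2010), 673--711.

\bibitem[Lo]{Lo} E. Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[Ma]{Ma} B. Maskit, \emph{On Poincar\'e's theorem for fundamental polygons}, Adv. Math. \textbf{7} (1971), 219--230.

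\bibitem[OG06]{OG06} K. G. O'Grady, \emph{Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics}, Duke Math. J. \textbf{134} (2006), 99--137.

\bibitem[OG08]{OG08} K. G. O'Grady, \emph{Irreducible symplectic 4-folds numerically equivalent to $(K3)^{[2]}$}, Commun. Contemp. Math. \textbf{10} (2008), 553--608.

\bibitem[WW]{WW} J. Wierzba and J. A. Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. \textbf{120} (2003), 65--95.

\end{thebibliography}

\end{document}
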